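\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Qm}{\mathbb{Q}}
\newcommand{\Fm}{\mathbb{F}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\xesym}{\operatorname{XE}_{\operatorname{Sym}}}

\title{\LARGE\bf Rational Exchangeable Equilibria \\ without Nash's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein, Ozdaglar, and Parrilo deduced from Nash's Theorem that a symmetric bimatrix game with rational payoffs has a rational exchangeable equilibrium. We give a one-page proof whose only outside ingredient, beyond basic linear algebra and compactness, is the separating hyperplane theorem. An induction on the number of incentive constraints produces an equilibrium which survives rounding. No fixed point theorem, path-following argument, or treatment of degenerate games is needed.
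\end{abstract}

\section{Introduction}

This note gives an elementary proof of the existence theorem of Stein, Ozdaglar, and Parrilo \cite[Theorem~3.4]{sop}: every symmetric bimatrix game with rational payoffs has a correlated equilibrium which is rational and is a mixture of i.i.d.\ distributions.

\subsection{Motivation}

The proof in \cite{sop} is brief because it cites Nash's Theorem \cite{nash}. It takes a symmetric Nash equilibrium and makes it rational by passing to a vertex of a polyhedron. Written out in full, it includes a proof of Brouwer's theorem. The shortest self-contained alternative we know is the symmetric form of the Lemke--Howson argument \cite{lh}, which perturbs the game to remove degeneracy, labels the facets of a polytope, and follows a path along its edges. Both routes produce a Nash equilibrium, an object which is PPAD-hard to find \cite{cdt}, in order to show that a convex set has a rational point.

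The authors of \cite{sop} observe that convex duality suffices for a \emph{real} exchangeable equilibrium, and leave open whether it can supply a rational one. The difficulty is that the equilibrium set is not a polytope and may have empty interior, so rounding can destroy a tight incentive constraint.

We show that duality does suffice. We construct a mixture for which each constraint holds either strictly on average or separately at every point being mixed (Proposition~\ref{prop:deter}). Constraints of the first kind survive any small perturbation. Those of the second kind depend only on the signs of some rational linear forms, and rounding can preserve these signs (Theorem~\ref{thm:main}).

\subsection{Preview}
\label{sec:preview}

Let the row player's payoff matrix be $\left[\begin{smallmatrix}0&a\\1&0\end{smallmatrix}\right]$ with $a>0$, and suppose both players draw their recommendations independently from $x=(x_1,x_2)$. Playing $2$ whenever told $1$ gains $x_1(x_1-ax_2)$, and playing $1$ whenever told $2$ gains $x_2(ax_2-x_1)$. The first gain plus $a$ times the second is
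\[
(x_1-ax_2)^2\geq 0.
\]
So no mixture of such $x$ makes both gains negative. However, the weights $1:a$ tell us where to look. Randomizing between the two deviations in this proportion has the single stationary strategy $x^*=(a,1)/(1+a)$, and both gains vanish there. Our induction repeats this step: when the constraints cannot all be made strict, restrict to the stationary strategies of a weighted deviation.

The displayed square also shows that $x^*(x^*)^T$ is the only exchangeable equilibrium of this game, and it is irrational for $a=\sqrt2$. Thus rationality of the payoffs, which is implicit in the statement in \cite{sop} and used in its proof, cannot be dropped.

\subsection{Previous work}

Hart and Schmeidler \cite{hs} and Nau and McCardle \cite{nm} proved the existence of correlated equilibria by duality, using stationary distributions of the dual variables. Stein, Parrilo, and Ozdaglar adapted this method to obtain real exchangeable equilibria \cite{partial}; see also \cite{thesis}. They also exhibited a three-player game with integer payoffs and no rational exchangeable equilibrium \cite{exact}. Zhang et al.\ \cite{evi} study distributions on general convex sets which resist all linear deviations, and compute them approximately in polynomial time.

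The closest precedent for our induction is Myerson's dual reduction \cite{myerson}, developed further, including for symmetric games, by Viossat \cite{viossat}. The idea of restricting to the stationary strategies of a dual vector, and repeating until the remaining constraints can be made strict, is Myerson's. Inequality \eqref{eq:better} below is the counterpart of his key lemma. His dual vectors are nonnegative on all strategy profiles, and his process ends at a correlated equilibrium which need not be exchangeable. For instance, it leaves the game of Section~\ref{sec:preview} unreduced. Our dual vectors are nonnegative only on i.i.d.\ profiles. What we add is the reduction under this weaker hypothesis, the invariant of Definition~\ref{def:deter}, and its use for rounding.

\subsection{Outline}

Section~\ref{sec:background} fixes notation and Section~\ref{sec:main} contains the whole proof. Section~\ref{sec:two} is independent of Section~\ref{sec:main} and shortens the proof of another theorem of \cite{sop}, on games with two strategies. Section~\ref{sec:conclusions} records the scope of the method.

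\section{Background and notation}
\label{sec:background}

Fix a symmetric bimatrix game $\Gamma$ in which the row player has payoff matrix $A\in\Rm^{m\times m}$ and the column player has $A^T$. Let $\Delta\subset\Rm^m$ be the simplex of mixed strategies, with vertices $e_1,\ldots,e_m$. A \textbf{mixture} is a finitely supported probability distribution $\mu$ on $\Delta$.

\begin{definition}[\cite{sop}]
An \textbf{exchangeable equilibrium} is a correlated equilibrium of the form $W=\expect_\mu[xx^T]$ for a mixture $\mu$. These form the set $\xesym(\Gamma)$.
\end{definition}

A \textbf{deviation} is a nonnegative $m\times m$ matrix $R$ whose columns sum to one. Deviations form a compact convex set closed under multiplication. The \textbf{gain} of $R$ at $x\in\Delta$ is
\[
g_R(x):=(Rx-x)^TAx,
\]
which is affine in $R$. The deviation $R_{ik}:=I+(e_k-e_i)e_i^T$ replaces strategy $i$ by strategy $k$, and its gain is a product of two linear forms:
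\begin{equation}
\label{eq:product}
g_{ik}(x)=x_i\cdot(e_k-e_i)^TAx.
\end{equation}
For $W=\expect_\mu[xx^T]$ the two players have the same incentive constraints, namely $\sum_jW_{ij}(A_{kj}-A_{ij})\leq0$. So $W$ is an exchangeable equilibrium if and only if
\begin{equation}
\label{eq:xe}
\expect_\mu\, g_{ik}\leq 0\quad\text{for all }i,k.
\end{equation}

We use the separating hyperplane theorem \cite[Theorem~11.3]{rock}: for disjoint nonempty convex sets $C,D\subset\Rm^n$ there is a $p\neq0$ with $p^Tc\geq p^Td$ for all $c\in C$ and $d\in D$. If $D$ is the open negative orthant, this forces $p\geq0$ and $p^Tc\geq0$ on $C$, and we may scale $p$ to be a probability vector.

\section{Existence of rational exchangeable equilibria}
\label{sec:main}

\begin{definition}
\label{def:deter}
A mixture $\mu$ \textbf{deters} a deviation $R$ if either $\expect_\mu\,g_R<0$, or $g_R\leq0$ at every point of the support of $\mu$.
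\end{definition}

If $\mu$ deters $S$ and $g_R\leq g_S$ on the support of $\mu$, then $\mu$ also deters $R$.

\begin{proposition}
\label{prop:deter}
Let $K\subseteq\Delta$ be a nonempty polytope and let $R_1,\ldots,R_n$ be deviations mapping $K$ into itself. Then some mixture supported in $K$ deters all of them.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. If the convex hull of $\{(g_{R_1}(x),\ldots,g_{R_n}(x)): x\in K\}$ meets the open negative orthant, we are done. Otherwise separation gives a probability vector $p$ such that $P:=\sum_jp_jR_j$ satisfies $g_P\geq0$ on $K$. Relabel so that $p_n>0$.

Let $L$ be the polytope $\{z\in K:Pz=z\}$, and let the deviation $Q$ be a limit point of the averages $Q_N:=(I+P+\cdots+P^{N-1})/N$. Then $Q$ maps $K$ into $K$ and fixes each point of $L$. Since $PQ_N-Q_N=(P^N-I)/N\to0$, we have $PQ=Q$. So $Q$ maps $K$ into $L$, and in particular $L$ is nonempty.

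Take $z\in L$ and $x\in K$. For $0<t\leq1$ the point $y=z+t(x-z)$ lies in $K$, so
\[
0\leq g_P(y)=t\,(Px-x)^TAy.
\]
Dividing by $t$ and letting $t\to0$ gives $x^TAz\leq(Px)^TAz$. As $P$ maps $K$ into $K$, we can iterate this and average to get
\begin{equation}
\label{eq:better}
x^TAz\leq(Qx)^TAz\qquad(x\in K,\ z\in L).
\end{equation}
Setting $x=R_jz$ shows that $g_{R_j}\leq g_{QR_j}$ on $L$. It therefore suffices to deter $QR_1,\ldots,QR_n$ by a mixture supported in $L$.

These deviations map $L$ into itself. Each vertex $v$ of $L$ is a convex combination $v=QPv=\sum_jp_jQR_jv$ of points of $L$, so $QR_nv=v$. Hence $QR_n$ is the identity on $L$, its gain vanishes there, and every mixture supported in $L$ deters it. The induction hypothesis, applied to $L$, deters the other $n-1$.
\end{proof}

\begin{theorem}
\label{thm:main}
If $A$ is rational then $\xesym(\Gamma)\cap\Qm^{m\times m}\neq\emptyset$. More generally, if the entries of $A$ lie in a subfield $\Fm\subseteq\Rm$, then \eqref{eq:xe} holds for a mixture with rational weights and support in $\Fm^m$.
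\end{theorem}

\begin{proof}
Proposition~\ref{prop:deter} with $K=\Delta$ gives a mixture $\mu$ deterring all the $R_{ik}$. Consider the finitely many linear forms $y\mapsto y_i$ and $y\mapsto(e_k-e_i)^TAy$, whose coefficients lie in $\Fm$.

Given $x$ in the support of $\mu$, impose on $y$ the equation $\sum_iy_i=1$ and the vanishing of every form which vanishes at $x$. This linear system over $\Fm$ is solved by $x$, so it has solutions $y\in\Fm^m$ arbitrarily close to $x$: row reduce and take rational approximations to the free variables. For $y$ close enough, every form has the same sign ($+$, $0$, or $-$) at $y$ as at $x$. Thus $y\in\Delta$, and by \eqref{eq:product} each $g_{ik}$ has the same sign at $y$ as at $x$.

Replace each support point by such a $y$, and the weights by nearby positive rationals with sum one. A gain which was nonpositive throughout the support remains so. Every other $g_{ik}$ had negative mean, and still does if the changes are small enough. So the new mixture satisfies \eqref{eq:xe}.
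\end{proof}

\section{Games with two strategies}
\label{sec:two}

The next result is \cite[Theorem~3.6]{sop}, proved there by classifying extreme points. One can instead write the decomposition down.

\begin{theorem}
If $m=2$, the exchangeable equilibria are exactly the convex combinations of symmetric Nash equilibria.
\end{theorem}

\begin{proof}
A strategy is a symmetric Nash equilibrium exactly when all the $g_{ik}$ are nonpositive at it, so mixtures of these satisfy \eqref{eq:xe}. Conversely, let $W=\left[\begin{smallmatrix}p&q\\q&r\end{smallmatrix}\right]$ be an exchangeable equilibrium, and put $b=A_{11}-A_{21}$ and $c=A_{22}-A_{12}$. Then \eqref{eq:xe} reads $bp\geq cq$ and $cr\geq bq$, and Cauchy--Schwarz gives $q^2\leq pr$. Note that $e_1$ is a symmetric Nash equilibrium when $b\geq0$, and $e_2$ is one when $c\geq0$.

If $q=0$ then $W=p\,e_1e_1^T+r\,e_2e_2^T$ with $bp,cr\geq0$, as required. If $q>0$ then $bs-c$ is nonpositive at $s=q/r$ and nonnegative at $s=p/q$, so it vanishes at some $s\in[q/r,p/q]$. Now
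\[
W=(p-qs)\,e_1e_1^T+\Big(r-\frac qs\Big)e_2e_2^T+\frac qs\begin{bmatrix}s\\1\end{bmatrix}\begin{bmatrix}s\\1\end{bmatrix}^T
\]
with nonnegative coefficients. The strategy $(s,1)/(1+s)$ makes the opponent indifferent, so it is an equilibrium. Since $b(p-qs)=bp-cq\geq0$ and $c(r-q/s)=cr-bq\geq0$, each pure strategy with positive weight is an equilibrium too.
\end{proof}

\section{Conclusions and Future Work}
\label{sec:conclusions}

Separation and rounding are enough to produce a rational exchangeable equilibrium, together with a rational decomposition into i.i.d.\ distributions. The proof of Proposition~\ref{prop:deter} is unchanged if $x\mapsto Ax$ is replaced by any continuous map $\Delta\to\Rm^m$. It therefore also gives real exchangeable equilibria of fully symmetric games with any number of players. Linearity matters only for rounding, so this is the step which fails in the three-player example of \cite{exact}.

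The argument does not prove the stronger fact, supplied by the proof in \cite{sop}, that the equilibrium can be taken to have rank one. That is Nash's Theorem for symmetric bimatrix games. Nor does it bound the denominators. It would be interesting to know whether a quantitative version settles the complexity of computing an exact exchangeable equilibrium, a question raised in \cite{exact}.

\end{document}
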